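# The Koecher condition for lattices with two negative squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gritsenko and Nikulin deduced from the Koecher principle a necessary condition for a lattice of signature $(n,2)$ to carry a reflective automorphic form. They conjectured that, up to scaling, only finitely many lattices of rank $\ge5$ satisfy this condition. We prove that the conjecture is true for rank $\ge 6$ and false for rank $5$. The counterexamples are the paramodular lattices $U\oplus U\oplus\langle 2p^2\rangle$, where $p$ is any odd prime. In particular, the condition is not sufficient for the existence of a reflective form.

## 0. Introduction

Let $T$ be a lattice of signature $(n,2)$. An automorphic form on its type IV domain $\Omega(T)$ is *reflective* if it vanishes only on mirrors of reflections of $T$. Such forms give denominator functions of Lorentzian Kac–Moody algebras. Gritsenko and Nikulin [GN] expect the lattices carrying them to be as exceptional as reflective hyperbolic lattices.

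Their explanation is the Koecher principle. A form of positive weight has a zero on every rational subdomain whose boundary has codimension at least two. So if $T$ has a reflective form, every such subdomain meets a mirror [GN, Necessary Condition 2.2.2]. We call this the *Koecher condition*. It involves no automorphic forms, and it plays the role that finite volume of the Weyl chamber plays for hyperbolic lattices.

Conjecture 2.2.3 of [GN] says that only finitely many lattices of rank $\ge5$ satisfy the Koecher condition, up to scaling. It strengthens the finiteness conjecture for reflective lattices [GN, Conjecture 2.2.1]. A version for moduli of K3 surfaces had been stated by Nikulin [N, Conjecture 2.4].

The finiteness theorems in the literature start from an automorphic form. Ma proved finiteness for $2$-reflective forms with $n\ge7$ [M1], and for reflective forms of bounded vanishing order with $n\ge4$ [M2]. Wang treated lattices which split two hyperbolic planes [W]. Li and Wang treated forms of bounded vanishing order for all $n\ge3$ [LW]. Looijenga [L] found a different obstruction to reflectivity, at the cusps.

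The closest work on the Koecher condition itself is [N], where subdomains avoiding the discriminant are constructed for K3 surfaces of arbitrarily large degree. Complete curves in moduli spaces of polarized K3 surfaces are studied in [DM]. We know of no published result deciding Conjecture 2.2.3 in any rank. Here we decide it in all ranks.

**Main Theorem.**

(a) *For every odd prime $p$, the rank $5$ lattice $U\oplus U\oplus\langle2p^2\rangle$ satisfies the Koecher condition. It does so even if only roots of square $2$ are used.*

(b) *Up to scaling, only finitely many lattices of signature $(n,2)$ with $n\ge4$ satisfy the Koecher condition, all $n$ being taken together.*

In Sect. 1 we prove (a). The reason is a coincidence special to rank $5$: every primitive sublattice of signature $(1,2)$ in $U\oplus U\oplus\langle2\rangle$ contains a root. When we pass to the sublattice $U\oplus U\oplus\langle2p^2\rangle$, all such roots can be lost only through a degeneration modulo $p$. This degeneration produces another mirror crossing the same curve. The same lattices disprove the finiteness assertion of [N, Conjecture 2.4].

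In Sect. 2 we prove (b). We prescribe a compact Shimura curve at all primes, and use two auxiliary primes to keep roots out of its lattice. We then vary the positive definite orthogonal complement in its genus. By Siegel's formula, some member of the genus has no vector short enough to be the projection of a root whose mirror meets the curve. Averaging of this kind goes back to Conway and Thompson [MH, Ch. II, §9].

## 1. Lattices of rank 5 which satisfy the Koecher condition

### 1.1. Roots, mirrors and rational subdomains

A *lattice* is a free $\mathbb Z$-module of finite rank with a non-degenerate integral symmetric bilinear form. We write $x^2=(x,x)$ and $Q(x)=x^2/2$. We use the following notation:

- $T^*$ is the dual lattice;
- $U$ is the even unimodular lattice of signature $(1,1)$;
- a subscript $\ell$ means completion at the prime $\ell$;
- $\mathbb A$ is the ring of finite adèles of $\mathbb Q$.

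Let $T$ have signature $(n,2)$, and put $V=T\otimes\mathbb Q$. The points of $\Omega(T)$ are the oriented negative definite planes in $V\otimes\mathbb R$. A *root* is a primitive $\delta\in T$ with $\delta^2>0$ and $2(\delta,T)\subset\delta^2\mathbb Z$. Its *mirror* $\mathcal H_\delta$ consists of the planes orthogonal to $\delta$.

**Definition 1.1.1.** The lattice $T$ satisfies the *Koecher condition* if $\Omega(T_1)$ meets the mirror of a root of $T$ whenever $T_1\subset T$ is a primitive sublattice with two negative squares and the rational boundary of $\Omega(T_1)$ has codimension $\ge2$.

As in [GN], the empty set has dimension $-1$. So every $T_1$ in this definition has rank $\ge3$, and those of rank $3$ are exactly the anisotropic ones. These give compact Shimura curves.

Let $W\subset V$ be a subspace of signature $(1,2)$. Its complement $K=W^\perp$ is positive definite. We write $x=x_W+x_K$ for $x\in V$. A non-zero vector of $W$ is orthogonal to a negative definite plane of $W\otimes\mathbb R$ exactly when its square is positive. Thus
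$$
\mathcal H_\delta\cap\Omega(W)\ne\emptyset\iff \delta_W=0\ \text{ or }\ \delta_W^2>0. \tag{1.1.1}
$$

Besides the theorems of Witt and Hasse–Minkowski, we use two classical facts. Here $\theta$ denotes the spinor norm.

**(F1)** Let $\Delta>0$ be rational. Suppose that for each prime $\ell$ we are given a ternary space over $\mathbb Q_\ell$ of determinant $\Delta$ modulo squares, and that the number of anisotropic ones is finite and even. Then these spaces are the completions of a rational space of signature $(1,2)$. See [OM, 72:1].

**(F2)** Let $V$ be an indefinite rational space of dimension $\ge3$. Then $SO(V)$ is dense in the group of all $g\in SO(V)(\mathbb A)$ with $\theta(g)\in\mathbb Q^\times(\mathbb A^\times)^2$. This is strong approximation, combined with the surjectivity of $\theta$ on $SO(V)$. See [OM, 104:4 and 101:8].

### 1.2. Ternary subspaces of $U\oplus U\oplus\langle2\rangle$

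The first lemma is Kneser's spinor norm argument [K], applied to a coset.

**Lemma 1.2.1.** *Let $W$ be a rational space of signature $(1,2)$ and $\Lambda\subset W$ a lattice of rank $3$. Let $y_0\in W$, and let $c>0$ be rational. If $Q$ takes the value $c$ on $y_0+\Lambda_\ell$ for every prime $\ell$, then it takes this value on $y_0+\Lambda$.*

*Proof.* By Hasse–Minkowski there is $y\in W$ with $Q(y)=c$. The set
$$
\mathcal U=\{g\in SO(W)(\mathbb A)\mid g_\ell\,y\in y_0+\Lambda_\ell\ \text{for all }\ell\}
$$
is open, and it is non-empty by Witt's theorem. It is invariant under right multiplication by $SO(y^\perp)(\mathbb A)$.

The plane $y^\perp$ is negative definite, so it is similar to the norm form of an imaginary quadratic field $F$. The spinor norms of $SO(y^\perp)(\mathbb A)$ are the norms of finite idèles of $F$.

The norm group of $F$ has index two in the idèle class group of $\mathbb Q$. Since $F$ is imaginary, the non-trivial coset contains the idèle equal to $-1$ at infinity and to $1$ elsewhere. Hence every finite idèle is a rational number times a norm. Therefore $\mathcal U$ contains an element with rational spinor norm. By (F2) it contains some $\gamma\in SO(W)$, and $\gamma y$ is the required vector. ∎

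For the rest of Sect. 1 we put
$$
A=U\oplus U,\qquad T_0=A\oplus\mathbb Ze,\qquad Q(e)=1 .
$$
Let $W\subset T_0\otimes\mathbb Q$ have signature $(1,2)$, and let $W_0=W\cap T_0$.

**Lemma 1.2.2.** *For every $\delta_0\in2T_0$ and every prime $\ell$, the form $Q$ takes the value $1$ on $\delta_0+(W_0)_\ell$.*

*Proof.* A bar denotes reduction modulo $\ell T_0$. Since $W_0$ is primitive, $\dim\overline W_0=3$.

*Let $\ell$ be odd.* By Hensel's lemma it suffices to find $\delta\in\bar\delta_0+\overline W_0$ with $Q(\delta)=1$ and $(\delta,\overline W_0)\ne0$. Let $R$ be the radical of $\overline W_0$. It is totally isotropic, so $\dim R\le2$. If $(\bar\delta_0,r)\neq0$ for some $r\in R$, we find $\delta$ on the line $\bar\delta_0+\mathbb F_\ell\, r$.

Otherwise $\bar\delta_0\in R^\perp=\overline W_0+\overline W_0^{\perp}$. After translating by $\overline W_0$ we may assume $\bar\delta_0\perp\overline W_0$. We then need a non-zero vector of the non-degenerate space $\overline W_0/R$ on which $Q$ equals $1-Q(\bar\delta_0)$.

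- If $\dim R=0$, this space is ternary, hence isotropic. Every value is taken on a non-zero vector.
- If $\dim R=1$, it is a plane and represents every non-zero value. In the remaining case $Q(\bar\delta_0)=1$, we have $\bar\delta_0^\perp\cong\overline A$ by Witt's theorem. Then $\overline W_0$ is the orthogonal complement of the isotropic line $R$ in a split space, so $\overline W_0/R$ is a hyperbolic plane. It has a non-zero isotropic vector.
- If $\dim R=2$, then $\overline W_0=R^\perp$ and $\bar\delta_0\in R$, so $Q(\bar\delta_0)=0$. By Witt cancellation $R^\perp/R\cong\mathbb F_\ell\,\bar e$, which represents $1$.

*Let $\ell=2$.* Suppose first that the bilinear form is non-zero on $\overline W_0$. Then $(W_0)_2$ contains an even unimodular plane $B$, and $(T_0)_2=B\oplus B^\perp$. After translating by $2B$ we may assume $\delta_0\in2B^\perp$. Then $1-Q(\delta_0)$ is a unit. The form $Q|_B$ is $xy$ or $x^2+xy+y^2$, and both represent all units.

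Suppose now that the bilinear form vanishes on $\overline W_0$. Its radical on $\overline T_0$ is $\mathbb F_2\bar e$. Hence $\overline W_0=\mathbb F_2\bar e\oplus J$, where $J$ is a Lagrangian plane of the symplectic space $\overline A$.

We claim that $Q$ has a zero on every coset of $J$ in $\overline A$. Suppose that $Q=1$ on $z+J$. Then $Q(j)=(z,j)$ for all $j\in J$. On any other coset $z'+J$, the function $Q(z'+j)=Q(z')+(z+z',j)$ has exactly two zeros. So $Q$ has $6$ zeros on $\overline A$. But $x_1x_2+x_3x_4$ has $10$ zeros over $\mathbb F_2$. This proves the claim.

Choose $u\in W_0$ with $u\equiv e \bmod 2T_0$. The vectors of $\delta_0+u+2W_0$ have the form $e+2z$, and the $A$-component $z_A$ of $z$ runs modulo $2$ through a coset of $J$. We have
$$
Q(e+2z)\equiv1+4Q(z_A)\pmod 8 .
$$
By the claim, one of these vectors, say $\delta$, has $Q(\delta)\equiv1\bmod8$. Also $(\delta,u)\equiv2\bmod4$. Therefore
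$$
\frac{Q(\delta+4tu)-1}{8}=\frac{Q(\delta)-1}{8}+\frac{(\delta,u)}2\,t+2Q(u)\,t^2
$$
has a zero $t\in\mathbb Z_2$, by Hensel's lemma. ∎

**Lemma 1.2.3.** *Suppose that $W$ is anisotropic. Then the projection $L$ of $T_0$ to $K=W^\perp$ has a basis $x_1,x_2$ with $Q(x_i)<1/4$.*

*Proof.* The dual of $L$ in $K$ is $K\cap T_0^*$, where $T_0^*=A\oplus\mathbb Z\,e/2$. On $T_0^*$ the bilinear form $2(\ ,\ )$ is integral, and $4Q$ takes values $\equiv0,1\bmod4$.

Suppose that $Q(v)$ is a non-zero rational square for some $v\in K$. Then $v^\perp\cong A\otimes\mathbb Q$ by Witt's theorem. Its three-dimensional subspace $W$ meets a totally isotropic plane non-trivially, contrary to the hypothesis. So $4Q$ takes neither of the values $1$ and $4$ on $K$.

In a reduced basis of $K\cap T_0^*$ we therefore have
$$
4Q=\alpha X^2+2\beta XY+\gamma Y^2,\qquad \alpha,\beta,\gamma\in\mathbb Z,\quad |2\beta|\le\alpha\le\gamma,\quad\alpha\ge5 .
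$$
On the dual basis of $L$, the values of $Q$ are $\gamma/(\alpha\gamma-\beta^2)$ and $\alpha/(\alpha\gamma-\beta^2)$. Both are at most $(\alpha-\beta^2/\gamma)^{-1}$. If $\alpha\ge6$, then $\alpha-\beta^2/\gamma\ge3\alpha/4>4$. If $\alpha=5$, then $\alpha-\beta^2/\gamma\ge5-4/5>4$. ∎

### 1.3. The paramodular lattices $U\oplus U\oplus\langle2p^2\rangle$

**Theorem 1.3.1.** *Let $p$ be an odd prime and $T=U\oplus U\oplus\langle2p^2\rangle$. Let $T_1\subset T$ be a primitive sublattice with two negative squares.*

(i) *If $\operatorname{rk}T_1\ge4$, then $T_1$ contains a vector of square $2$.*

(ii) *If $T_1$ is anisotropic of rank $3$, then $\Omega(T_1)$ meets $\mathcal H_\delta$ for some $\delta\in T$ with $\delta^2=2$.*

*In particular, $T$ satisfies the Koecher condition.*

*Proof.* We realize $T$ as the sublattice $A\oplus\mathbb Z\,pe$ of index $p$ in $T_0$. Let $W$ be any rational subspace of signature $(1,2)$, and let $K=W^\perp$. A bar now denotes reduction modulo $pT_0$. The image of $W\cap T$ in $\overline T_0$ is
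$$
\Pi=\overline W_0\cap\overline A,\qquad\dim\Pi\ge2 .
$$

**Step 1.** Suppose that $\delta_0\in2T$ has the following two properties:
$$
Q\big((\delta_0)_K\big)<1,\qquad Q\text{ takes the value }1\text{ on }\delta_0+(W\cap T)_p. \tag{1.3.1}
$$
For $y\in W\cap T$, the equation $Q(\delta_0+y)=1$ reads
$$
Q\big((\delta_0)_W+y\big)=1-Q\big((\delta_0)_K\big),
$$
and its right side is positive. It is soluble at $p$ by assumption. It is soluble at every $\ell\ne p$ by Lemma 1.2.2, since $T_\ell=(T_0)_\ell$.

By Lemma 1.2.1 there is $\delta\in\delta_0+(W\cap T)$ with $\delta^2=2$ and $\delta_W^2>0$. This $\delta$ is a root of $T$. By (1.1.1), its mirror meets $\Omega(W)$.

**Step 2.** Suppose that $Q$ takes the value $1$ on $\Pi$. Then $\delta_0=0$ satisfies (1.3.1) by Hensel's lemma, and $W\cap T$ contains a vector of square $2$.

A non-degenerate plane over $\mathbb F_p$ represents $1$. Every subspace of $\overline A$ of dimension $\ge3$ contains such a plane.

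This gives (i). Indeed, put $M=(T_1\otimes\mathbb Q)\cap T_0$. Then $\dim(\overline M\cap\overline A)\ge3$, so there is $y\in T_1$ with $Q(y)\equiv1\bmod p$. Adding a large multiple of a positive vector of $pT_1$, we may assume $Q(y)>0$. Now take a subspace $W\subset T_1\otimes\mathbb Q$ of signature $(1,2)$ containing $y$.

**Step 3.** For (ii), take $W=T_1\otimes\mathbb Q$. By Step 2 we may assume that $\Pi$ is a degenerate plane. Choose $r\in W\cap T$ such that $\bar r$ is a non-zero vector in the radical of $\Pi$.

Since $\dim\Pi=2$, we have $W_0\not\subset T$, and so $T+W_0=T_0$. Thus the projection of $T$ to $K$ is the whole lattice $L$ of Lemma 1.2.3. The kernel of this projection is $W\cap T$.

The homomorphism $T\to\mathbb F_p$ given by $z\mapsto(z,r)$ is non-zero, because $\overline A$ is non-degenerate. It vanishes on $W\cap T$, so it factors through $L$. It is therefore non-zero on one of the basis vectors $x_i$ of Lemma 1.2.3. Lift this $x_i$ to $z\in T$, and put $\delta_0=2z$.

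Then $Q((\delta_0)_K)=4Q(x_i)<1$. Moreover,
$$
Q(\delta_0+tr)\equiv Q(\delta_0)+t\,(\delta_0,r)\pmod p,\qquad(\delta_0,r)\not\equiv0\pmod p .
$$
So $Q(\delta_0+tr)=1$ for some $t\in\mathbb Z_p$. Hence (1.3.1) holds, and Step 1 finishes the proof. ∎

**Corollary 1.3.2.** *Conjecture 2.2.3 of* [GN] *and the finiteness assertion of* [N, Conjecture 2.4] *are false. Infinitely many lattices satisfy the Koecher condition and have no reflective automorphic form.*

*Proof.* The lattices of Theorem 1.3.1 are pairwise non-similar. This disproves the first conjecture.

With the sign of its form reversed, $T$ is the orthogonal complement of a primitive sublattice $\langle2p^2\rangle\oplus E_8(-1)^2$ of the K3 lattice. This sublattice has rank $17$, which is allowed in [N, Conjecture 2.4]. The condition in that conjecture is the one of [N, Theorem 2.3]. It concerns only sublattices $T_1$ of rank $\ge4$ without $(-2)$-vectors. By Theorem 1.3.1(i) there are none, so the condition holds for every odd $p$.

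Finally, only finitely many even lattices $U\oplus U\oplus L$, with $L$ positive definite, have a reflective form [W, Theorem 1.4(1)]. ∎

## 2. Finiteness for rank at least 6

### 2.1. Compact curves which avoid the mirrors

**Theorem 2.1.1.** *Let $T$ be a lattice with two negative squares and $\operatorname{rk}T\ge5$. Outside finitely many similarity classes, all ranks being taken together, there is an anisotropic subspace $W\subset T\otimes\mathbb Q$ of signature $(1,2)$ with the following properties.*

(i) *Every root of $T$ whose mirror meets $\Omega(W)$ lies in $W$.*

(ii) *If $\operatorname{rk}T\ge6$, then $W$ contains no root of $T$.*

For rank $\ge6$, the sublattice $T_1=T\cap W$ then violates the Koecher condition. This is part (b) of the Main Theorem. We prove Theorem 2.1.1 in Sect. 2.3.

### 2.2. The mean number of short vectors in a genus

Let $\Lambda$ be a positive definite integral lattice of rank $k\ge2$ and determinant $D$, and put $K=\Lambda\otimes\mathbb Q$. For an integer $m\geq1$, let $r(m)$ be the mean of
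$$
\#\{x\in h\Lambda\mid x^2=m\}
$$
over $h\in SO(K)\backslash SO(K)(\mathbb A)$, for the invariant probability measure. This is the usual weighted mean over the genus of $\Lambda$. We write $\omega(R)$ for the number of primes dividing $R$.

**Lemma 2.2.1.** *Let $R$ be the product of the primes dividing $2mD$. For every $\varepsilon>0$,*
$$
r(m)\le C_\varepsilon\,\frac{\pi^{k/2}}{\Gamma(k/2)}\,\frac{m^{k/2}}{\sqrt D}\,R^{\varepsilon},
$$
*where $C_\varepsilon$ depends only on $\varepsilon$.*

*Proof.* Siegel's formula [S1] states that
$$
r(m)=\epsilon_k\,\frac{\pi^{k/2}m^{k/2-1}}{\Gamma(k/2)\sqrt D}\prod_\ell\alpha_\ell,
$$
where $\epsilon_2=1/2$, $\epsilon_k=1$ for $k\ge3$, and
$$
\alpha_\ell=\lim_{j\to\infty}\ell^{-j(k-1)}\,\#\{x\in\Lambda/\ell^j\Lambda\mid x^2\equiv m \bmod \ell^j\}.
$$

The number of solutions modulo $\ell^j$ does not change when $m$ is multiplied by the square of a unit. For large $j$ this produces at least $\ell^{\,j-v_\ell(m)}/8$ different residues. There are $\ell^{jk}$ vectors in all, so $\alpha_\ell\le8\ell^{v_\ell(m)}$. Hence
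$$
\prod_{\ell\mid R}\alpha_\ell\le8^{\omega(R)}m .
$$

For $\ell\nmid R$, counting modulo $\ell$ gives $\alpha_\ell=1\pm\ell^{-\lfloor k/2\rfloor}$. We bound the product of these factors in three cases.

- If $k\ge4$, the product is at most $\zeta(2)$.
- If $k=3$, then $\alpha_\ell=1+\chi(\ell)/\ell$, where $\chi$ is the character of $\mathbb Q(\sqrt{-mD})$. The product is at most $2^{\omega(R)}L(1,\chi)$.
- If $k=2$, then $\alpha_\ell=1-\chi(\ell)/\ell$, where $\chi$ is the character of $\mathbb Q(\sqrt{-D})$. The product is at most $2^{\omega(R)}/L(1,\chi)$.

In the last two cases $\chi$ is non-trivial of conductor at most $4R$. So $R^{-\varepsilon}\ll_\varepsilon L(1,\chi)\ll\log 4R$, the lower bound being Siegel's theorem [S2]. Since $16^{\omega(R)}\ll_\varepsilon R^\varepsilon$, the lemma follows. ∎

### 2.3. Proof of Theorem 2.1.1

Scale $T$ so that the products $(x,y)$ generate $\mathbb Z$. Put $N=\operatorname{rk}T$, $k=N-3$ and $V=T\otimes\mathbb Q$. Let $E$ be the exponent of $T^*/T$. Then $s_\ell=v_\ell(E)$ is the difference between the largest and the smallest exponent in a Jordan decomposition of $T_\ell$.

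There are finitely many lattices with bounded $N$ and $E$. So it suffices to construct $W$ when $N+E$ is large.

If $\delta$ is a root, then $2\delta/\delta^2\in T^*$. Since $\delta$ is primitive, it follows that
$$
\delta^2\mid2E. \tag{2.3.1}
$$

**Step 1. Reduction.** *We may assume that for every odd $\ell$, some Jordan component of $T_\ell$ has rank $\ge2$.*

We use transformations of Watson's type [Wa]. Suppose that the exponents $e_1<\dots<e_N$ of $T_\ell$ are distinct. For an integer $v\geq0$, the lattice $T\cap\ell^vT^*$ is invariant under $O(T)$. So every root of $T$ is proportional to a root of the new lattice, and the theorem for the new lattice implies the theorem for $T$. The new lattice agrees with $T$ at all other primes. Its exponents at $\ell$ are $v+|e_i-v|$.

Two of $e_1,e_2,e_3$ have the same parity. If $v$ is their mean, these two exponents become equal, and the new $s_\ell$ is at least $e_N-e_3$. Using the three largest exponents instead gives a new $s_\ell\ge e_{N-2}-e_1\ge e_3-e_1$. So one of the two choices keeps at least half of $s_\ell$.

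We do this at each odd prime where it is needed, and rescale. The new value of $E$ is at least $E^{1/2}$, so $N+E$ is still large.

**Step 2. Two auxiliary primes.** Consider the primes $\ell\equiv3\bmod8$ which do not divide $E$. By the pigeonhole principle, among the first $2^{\omega(2E)}+1$ of them there are two, $\ell_1\ne\ell_2$, with
$$
\Big(\frac d{\ell_1}\Big)=\Big(\frac d{\ell_2}\Big)\qquad\text{for all positive }d\mid2E. \tag{2.3.2}
$$

**Step 3. Local subspaces.** We choose a non-degenerate ternary subspace $W^{(\ell)}\subset V_\ell$ for each prime $\ell$.

(a) *Odd $\ell\mid E$.* By Step 1, $T_\ell$ has an orthogonal basis $b_1,\dots,b_N$ with
$$
v_\ell(b_1^2)=v_\ell(b_2^2),\qquad|v_\ell(b_2^2)-v_\ell(b_3^2)|\ge s_\ell/2 .
$$
Let $W^{(\ell)}$ be spanned by $b_1,b_4,b_5$. By changing the orthogonal basis of the plane spanned by $b_1,b_2$, we can multiply $\det W^{(\ell)}$ by any unit.

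(b) *The prime $2$.* The lattice $T_2$ is an orthogonal sum of lattices of rank one and of even unimodular planes scaled by powers $2^t$. Each such plane has a sublattice of index two spanned by two orthogonal vectors whose squares have valuation $t+1$. Taking $b_2$ and $b_3$ from the two extreme Jordan components, we get an orthogonal basis $b_1,\dots,b_N$ of $V_2$ with
$$
2T_2\subset\bigoplus_i\mathbb Z_2b_i\subset T_2,\qquad|v_2(b_2^2)-v_2(b_3^2)|\ge s_2-1 .
$$
Again let $W^{(2)}$ be spanned by $b_1,b_4,b_5$.

For $\ell\mid2E$ put $\nu_\ell=v_\ell(b_1^2b_4^2b_5^2)$. Let $\ell_3$ be the least prime not dividing $2E\ell_1\ell_2$. Let $\ell_4$ be the least prime not dividing $2E\ell_1\ell_2\ell_3$ such that
$$
\Delta=\ell_3\ell_4\prod_{\ell\mid2E}\ell^{\nu_\ell}
$$
equals $\det W^{(2)}$ modulo $2$-adic squares. This is a condition on $\ell_4$ modulo $8$. In (a) we adjust the units so that the determinant is $\Delta$ modulo squares.

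Put $a=2\ell_1\ell_2\ell_3\ell_4$. The $j$-th prime in an odd residue class modulo $8$ is $O(j^2)$, and $2^{\omega(2E)}\ll_\varepsilon E^\varepsilon$. Hence
$$
a\ll_\varepsilon E^\varepsilon. \tag{2.3.3}
$$

(c) *The primes $\ell=\ell_1,\ell_2$.* Write $T_\ell=U_\ell\oplus U_\ell\oplus M$, where $M$ is unimodular of rank $N-4$. Let $f_i,f_i'$ be isotropic bases of the two planes, with $(f_i,f_i')=1$. Choose $w\in M$ with $w^2$ a unit. Let $W^{(\ell)}$ be spanned by
$$
w,\qquad f_1+\ell f_1',\qquad f_2+\ell\beta f_2' ,
$$
where the unit $\beta$ is chosen to make the determinant $\Delta$ modulo squares. These vectors form a basis of $W^{(\ell)}\cap T_\ell$, with Gram matrix
$$
\operatorname{diag}(w^2,\ 2\ell,\ 2\ell\beta). \tag{2.3.4}
$$
If $N\ge6$, then $M$ represents every unit. *In this case we take $w^2$ to be a square at $\ell_1$ and a non-square at $\ell_2$.*

(d) *The primes $\ell=\ell_3,\ell_4$.* Write $T_\ell=U_\ell\oplus M$, where $\operatorname{rk}M\ge3$. Let $W^{(\ell)}$ be spanned by a unimodular plane in $M$ and by $f_1+\ell\beta f_1'$. The unit $\beta$ is again chosen to give determinant $\Delta$ modulo squares.

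The plane can be chosen isotropic or anisotropic, and $W^{(\ell)}$ is of the same kind. At $\ell_3$ we choose it anisotropic. At $\ell_4$ we choose it so that the total number of anisotropic spaces $W^{(\ell)}$ is even.

(e) *All other primes.* Let $W^{(\ell)}$ be spanned by any unimodular ternary sublattice of $T_\ell$ of determinant $\Delta$ modulo squares. It is isotropic.

**Step 4. Passing to $\mathbb Q$.** By (F1) there is a rational space $W$ of signature $(1,2)$ with $W_\ell\cong W^{(\ell)}$ for all $\ell$. It is anisotropic, because it is so at $\ell_3$. By Hasse–Minkowski we may regard $W$ as a subspace of $V$. Put $K=W^\perp$.

By Witt's theorem there are $g_\ell\in SO(V_\ell)$ with $g_\ell W^{(\ell)}=W_\ell$. For almost all $\ell$ we may take $W^{(\ell)}=W_\ell$ in (e), and $g_\ell=1$. Put $T'=gT$. At every prime, the pair $(T',W)$ is isometric to the pair constructed in Step 3.

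In particular, $a$ times the projection to $K$ maps $T'$ into itself. Indeed, the projection is integral in cases (a) and (e), has denominator dividing $2$ in case (b), and has denominator $\ell$ in cases (c) and (d).

For a positive divisor $d$ of $2E$, put
$$
T'_d=\{x\in T'\mid 2(x,T')\subset d\,\mathbb Z\}.
$$
This lattice contains all roots of $T'$ of square $d$, and the form $(2/d)(\ ,\ )$ is integral on it. Let $L_d$ be its projection to $K$, equipped with the form $(2/d)(\ ,\ )$.

The projection is self-adjoint, so $a$ times the projection also preserves $T'_d$. Hence *the form of $L_d$ becomes integral after multiplication by $a$.* We claim that
$$
\det L_d\ \ge\ 2^{-k-1}a^{-2}E^{1/2}. \tag{2.3.5}
$$

Let $\ell\mid2E$, and transport the basis $b_i$ to $T'_\ell$ by $g_\ell$. If $\sum x_ib_i\in(T'_d)_\ell$, then $2x_i\in\mathbb Z_\ell$ and $2x_ib_i^2\in d\,\mathbb Z_\ell$. These two conditions give
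$$
v_\ell\Big(\frac2d\,(x_ib_i)^2\Big)\ \ge\ |v_\ell(b_i^2)-v_\ell(d)|-v_\ell(2).
$$
So $(L_d)_\ell$ lies in a diagonal lattice whose $k$ entries satisfy these bounds. The basis vectors spanning $K_\ell$ include $b_2$ and $b_3$. By the triangle inequality,
$$
v_\ell(\det L_d)\ \ge\ |v_\ell(b_2^2)-v_\ell(b_3^2)|-k\,v_\ell(2)\ \ge\ s_\ell/2-(k+1)\,v_\ell(2).
$$

Let $\ell\nmid2E$. Then $(T'_d)_\ell=T'_\ell$ is unimodular, and $(L_d)_\ell$ is dual to $K_\ell\cap T'_\ell$. So
$$
v_\ell(\det L_d)=-v_\ell\big(\det(W_\ell\cap T'_\ell)\big).
$$
This equals $-2$ at $\ell_1$ and $\ell_2$, equals $-1$ at $\ell_3$ and $\ell_4$, and is $0$ elsewhere. This proves (2.3.5).

**Step 5. Averaging.** For $h\in SO(K)(\mathbb A)$, let $Z(h)$ be the number of pairs $(d,x)$ such that
$$
d\mid2E,\qquad 0\ne x\in hL_d,\qquad (2/d)\,x^2\le2 .
$$
Apply Lemma 2.2.1 to $L_d$ with its form multiplied by $a$, for $1\le m\le2a$. Here $D=a^k\det L_d$. Every prime factor of $2D$ divides $aE$, so $R\le2a^2E$. By (2.3.5),
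$$
m^{k/2}D^{-1/2}\le\sqrt2\cdot4^{k/2}\,a\,E^{-1/4}.
$$
There are $2a$ values of $m$ and $O_\varepsilon(E^\varepsilon)$ values of $d$. By (2.3.3), the mean value of $Z$ is at most
$$
C\,\frac{(4\pi)^{k/2}}{\Gamma(k/2)}\,E^{-1/5}, \tag{2.3.6}
$$
where $C$ is an absolute constant.

The factor depending on $k$ is bounded, and it tends to $0$ as $k\to\infty$. So (2.3.6) is less than $1$ when $N+E$ is large. We fix $h$ with $Z(h)=0$.

**Step 6. Returning to the class of $T$.** We find $h'\in SO(W)(\mathbb A)$ such that $T''=h'hT'$ is isometric to $T$.

Write $\theta(hg)=qu$ with $q\in\mathbb Q^\times$ and $u\in\prod_\ell\mathbb Z_\ell^\times$. If $u_2\equiv\pm1\bmod8$, take $h'=1$.

Otherwise, let $h'$ be trivial away from $\ell_1$. At $\ell_1$, let it be the product of the reflections in the first two basis vectors of (2.3.4). Its spinor norm has odd valuation at $\ell_1$. Multiplying by $h'$ therefore changes $u_2$ by the factor $\ell_1\equiv3\bmod8$, up to squares.

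In both cases we may change the signs of $q$ and $u$ together, and we obtain
$$
\theta(h'hg)\in\mathbb Q^\times\cdot\prod_{\ell\ \mathrm{odd}}\mathbb Z_\ell^\times\cdot(\mathbb A^\times)^2 .
$$

By Step 1, $\theta(SO(T_\ell))$ contains all units for every odd $\ell$. They are obtained from products of two reflections in a Jordan component of rank $\ge2$. So the open set $h'hg\prod_\ell SO(T_\ell)$ contains an element with rational spinor norm. By (F2) it contains some $\gamma\in SO(V)$. Then $T''=\gamma T$.

**Step 7. Conclusion.** It suffices to verify (i) and (ii) for the pair $(T'',W)$.

Let $\delta$ be a root of $T''$ whose mirror meets $\Omega(W)$, and put $d=\delta^2$. By (2.3.1), $d\mid2E$. Since $h'$ acts trivially on $K$, we have $\delta_K\in hL_d$. By (1.1.1), $\delta_K^2\le d$, that is, $(2/d)\,\delta_K^2\le2$. Since $Z(h)=0$, it follows that $\delta_K=0$. This proves (i).

Let $N\ge6$, and suppose that a root $\delta$ of $T''$ lies in $W$. At $\ell_1$ and $\ell_2$, the lattice $W\cap T''$ has Gram matrix (2.3.4). The number $\delta^2$ divides $2E$, so it is prime to $\ell_1\ell_2$. It is therefore a square modulo $\ell_1$ and a non-square modulo $\ell_2$. This contradicts (2.3.2) and proves (ii). ∎

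### 2.4. Concluding remarks

**Remark 2.4.1.** The hypothesis $N\ge6$ enters only through the choice of $w^2$ in Step 3(c). For $N=5$ the lattice $M$ has rank one, and $w^2$ equals $\det T$ up to a square. So no auxiliary prime of this kind can exclude from $W$ the roots with $\delta^2\in\det T\cdot(\mathbb Q^\times)^2$. In $U\oplus U\oplus\langle2p^2\rangle$, the roots of square $2$ are of this type.

**Remark 2.4.2.** The lower bound for $L(1,\chi)$ is used only for $k=2$, that is, in rank $5$. So the bounds on the rank and on $E$ in part (b) of the Main Theorem are effective. We have not listed the finitely many lattices of rank $\ge6$ which satisfy the Koecher condition, and we have not classified those of rank $5$.
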